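# The exact restabilization energy of a simple periodic orbit of the Fermi–Pasta–Ulam lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the linear stability, at all energies, of the simple periodic orbit SPO2 of the Fermi–Pasta–Ulam (FPU) β-model, in which pairs of oppositely moving particles are separated by particles at rest. We prove that it is linearly stable for every admissible number $N$ of particles if and only if $\beta E/(N+1)\ge\varepsilon_*$. The constant $\varepsilon_*\approx3.70$, so far known only numerically, is determined by the unique root of an explicit equation in complete elliptic integrals. For large $N$ we also prove that the unstable energies form exactly one interval. In terms of $\beta E/(N+1)$, its ends are $\pi^2/(6(N+1)^2)+O(N^{-4})$ and $\varepsilon_*-c_*(N+1)^{-2}+O(N^{-4})$, with $c_*>0$. The proof solves the long-wave stability problem exactly at arbitrary amplitude, and then shows that no shorter wave is unstable above the long-wave threshold.

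## 1. Introduction

Since the experiment of Fermi, Pasta and Ulam [1], periodic orbits have been used to probe the passage from regular to chaotic motion in nonlinear lattices. The β-model with fixed ends,

$$H=\frac12\sum_{j=1}^N\dot x_j^2+\sum_{j=0}^N\Big(\frac12(x_{j+1}-x_j)^2+\frac\beta4(x_{j+1}-x_j)^4\Big)=E,\qquad \beta>0,$$

with $x_0=x_{N+1}=0$, has a few such orbits that are known in closed form [3, 4]. For $N+1=3M$, $M\ge2$, one of them has the pattern $(\hat x,-\hat x,0,\hat x,-\hat x,0,\dots)$.

Antonopoulos and Bountis [2] named this orbit SPO2 and computed its Floquet multipliers. They found a complex instability at an energy $E_{2u}\propto1/N$, close to the "weak chaos" threshold $\pi^2/(6\beta(N+1))$ of [6, 7]. They also found that stability returns at an energy $E_{2s}$, with $E_{2s}/N$ apparently converging. Chechin and Ryabov [5] later derived the leading term of the first threshold by small-amplitude perturbation theory. They read the value $3.70$ for the second threshold from the numerical diagrams of [4], and pointed out that restabilization is beyond their analytical method.

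We determine the second threshold exactly and prove that long chains have no further thresholds. The orbit is a Jacobi cosine with parameter $m\in(0,\frac12)$. Let $K$ and $\mathsf E$ be the complete elliptic integrals with this parameter, and put

$$\bar m=1-m,\quad a=1-2m,\quad \nu=m\bar m,\quad X=\frac{\mathsf E/K-\bar m}{m},\quad v=\frac{a\bar m}{X},\quad w=\frac{\bar m}{2\bar m-aX}.$$

The energy density is the increasing function $\varepsilon:=\beta E/(N+1)=2\nu/(3a^2)$ of $m$. Define

$$\mathcal A=\sqrt{v^2+\frac{\nu(412v+121-196\nu)}{135}},\qquad \mathcal G=\sqrt{w^2+\frac{5\nu}3},\qquad \mathcal C=v+2\nu-w. \tag{1}$$

We call SPO2 *linearly stable* if all solutions of its variational equations are bounded, apart from the linear growth produced by varying the energy within the SPO2 family. We call it *unstable* if it has a multiplier outside the unit circle.

**Theorem 1.** *The equation $\mathcal G=\mathcal A+\mathcal C$ has exactly one root $m_*$ in $(0,\frac12)$. Let $\varepsilon_*=\varepsilon(m_*)\approx3.70$.*

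*(a) If $\varepsilon\ge\varepsilon_*$, SPO2 is linearly stable for every $N=5,8,11,\dots$*

*(b) If $0<\varepsilon<\varepsilon_*$, SPO2 is unstable for all sufficiently large $N$.*

**Theorem 2.** *There is $c_*>0$ such that, for all sufficiently large $N$, SPO2 is unstable exactly when $E_{2u}<E<E_{2s}$, where*

$$\frac{\beta E_{2u}}{N+1}=\frac{\pi^2}{6(N+1)^2}+O(N^{-4}),\qquad \frac{\beta E_{2s}}{N+1}=\varepsilon_*-\frac{c_*}{(N+1)^2}+O(N^{-4}).$$

*Throughout this interval there is a quadruple of nonreal multipliers off the unit circle. Outside its closure SPO2 is linearly stable.*

Section 2 reduces the variational equations and solves the long-wave problem. Section 3 treats all wavelengths at high energy. Section 4 completes the proofs and compares the results with earlier work, and Section 5 concludes.

## 2. The SPO2 mode and its stability analysis

### 2.1 The variational equations

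The orbit satisfies $\ddot{\hat x}=-3\hat x-9\beta\hat x^3$. Thus $\hat x=\sqrt{2m/(3\beta a)}\;x(\tau)$, where $\tau=t\sqrt{3/a}$ and

$$x=\operatorname{cn}(\tau|m),\qquad x''+dx=0,\qquad d=a+2mx^2\in[a,1].$$

Primes denote $\tau$-derivatives. In the time $\tau$, the three bonds of a cell have stiffnesses $d/3$, $(4d-3a)/3$ and $d/3$, of period $2K$. Multipliers below refer to this half-period of the orbit, and we set $\omega=\pi/(2K)$. The rescaled equations also make sense at $m=0$ and $m=\frac12$.

As in [4], the variational equations split into blocks of size at most three. For a variation $(y_j)$ and $p=\pi j/M$, $1\le j<M$, set

$$\frac{y_{3l+1}+y_{3l+2}}{\sqrt2}=z_+\sin p(l+\tfrac12),\qquad \frac{y_{3l+1}-y_{3l+2}}{\sqrt2}=z_-\cos p(l+\tfrac12),\qquad y_{3l}=z_0\sin pl.$$

With $\sigma=\sin(p/2)$ and $c=\cos(p/2)$, the stiffness form becomes

$$\frac d3\big[(z_+-\sqrt2cz_0)^2+(z_-+\sqrt2\sigma z_0)^2\big]+\frac23(4d-3a)z_-^2. \tag{2}$$

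Hence $z=(z_+,z_-,z_0)$ satisfies

$$z''+(d\Lambda-2a\gamma\gamma^T)z=0,\qquad \gamma=(0,1,0)^T, \tag{3}$$

where $3z^T\Lambda z=(z_+-\sqrt2cz_0)^2+(z_-+\sqrt2\sigma z_0)^2+8z_-^2$.

Two scalar equations complete the decomposition. The first, at $p=0$, is $L_3z_-=0$ with $L_3$ defined below; it describes variations within the SPO2 family. The second, at $p=\pi$, is $z_+''+\frac d3z_+=0$.

We diagonalize $\Lambda$, which is the stiffness matrix of the purely quartic limit (compare [9]). The remaining coupling in (3) is then constant and of rank one. The eigenvalues of $\Lambda$ solve $\lambda(\lambda-1)(\lambda-3)=16\sigma^2/27$. For $0<\sigma\le1$ we write them as

$$0<\lambda_1\le\tfrac13,\qquad \lambda_2=1-\delta,\qquad \lambda_3=3+\kappa.$$

They satisfy

$$\kappa(2+\kappa)(3+\kappa)=\delta(1-\delta)(2+\delta)=\tfrac{16}{27}\sigma^2,\qquad \lambda_1=\delta-\kappa,\qquad 0<\delta\le\tfrac{\sqrt{57}-5}6<0.425. \tag{4}$$

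Let $(n,b,s)$ be the components of $z$ in an orthonormal eigenbasis, and let $\gamma_j\ge0$ be those of $\gamma$. The $z_-z_-$ minor of $\mu-3\Lambda$ is $\mu^2-3\mu+2\sigma^2$. Taking residues of the resolvent gives

$$\gamma_j^2=\frac{\lambda_j(\lambda_j-1)(3\lambda_j-1)}{8(3\lambda_j^2-8\lambda_j+3)}. \tag{5}$$

Put $\rho=1-\gamma_3^2$, $g=\gamma_2\gamma_3$ and $g_1=\gamma_1\gamma_3$.

### 2.2 A stability criterion

We work with functions satisfying $f(\tau+2K)=-f(\tau)$. The inner product $\langle\cdot,\cdot\rangle$ is the mean over $[0,2K]$, and $L[f]=\langle Lf,f\rangle$. Two Lamé operators occur:

$$L_1=-\partial^2-d,\qquad L_3=-\partial^2-3d+2a.$$

Direct differentiation gives

$$L_1x=0,\qquad L_1\operatorname{sn}=m\operatorname{sn},\qquad L_3x'=0,\qquad L_3(\operatorname{cn}\operatorname{dn})=-3m\operatorname{cn}\operatorname{dn}.$$

By Sturm's theorem, these are the lowest eigenfunctions in their parity classes [11]. Since $\omega^2\ge0.717$ on $[0,\frac12]$ and $3d-2a\le3$, the other even eigenvalues of $L_3$ are at least $9\omega^2-3>3m$. Therefore, for $m>0$,

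$$L_1\ge0,\qquad \|L_1^{-1}f\|\le\frac{\|f\|}m\ \ (f\text{ odd}),\qquad \|L_3^{-1}f\|\le\frac{\|f\|}{3m}\ \ (f\text{ even}). \tag{6}$$

A solution $e^{i\eta\tau}z$ of (3), with $z$ antiperiodic, has multiplier $-e^{2iK\eta}$. For real $\eta$, such solutions correspond to the kernel of the form

$$Q_\eta[z]=\|z'+i\eta z\|^2-\langle d\Lambda z,z\rangle+2a\|\gamma^Tz\|^2.$$

Let $e_1(\eta)\le e_2(\eta)\le\dots$ be its eigenvalues. The following criterion uses Bott's index function [8].

**Lemma 1.** *Let $0<\sigma\le1$. If $e_2(\eta_0)>0$ for some $\eta_0\in(0,\omega)$, then all solutions of (3) are bounded.*

*Proof.* The form (2) is positive definite for almost every $\tau$. Testing $Q_\omega$ on $e^{-i\omega\tau}$ times a constant vector gives $e_3(\omega)<0$.

Since $\gamma^T\Lambda\gamma=3$, we have $Q_0[f\gamma]=L_3[f]$, which is nonpositive on a two-dimensional space. No nonzero $f\gamma$ lies in the kernel of $Q_0$, because $\Lambda\gamma\ne3\gamma$. Hence $e_2(0)<0$.

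By continuity, $e_2$ vanishes in $(0,\eta_0)$, and both $e_2$ and $e_3$ vanish in $(\eta_0,\omega)$. This gives three independent Floquet solutions whose multipliers lie on the open lower unit semicircle. Together with their conjugates they form a basis. ∎

The same argument shows that $z_+''+\frac d3z_+=0$ has only bounded solutions. Indeed, its lowest eigenvalue is positive at $\eta=0$, by (6), and negative at $\eta=\omega$. Only the blocks (3) therefore matter.

The form $Q_\eta$ is invariant under $z(\tau)\mapsto\overline{z(-\tau)}$. We may thus take $z=z_e+iz_o$, with $z_e$ real and even and $z_o$ real and odd. Then

$$\|z'+i\eta z\|^2=\|z'\|^2+\eta^2\|z\|^2-4\eta\langle z_e',z_o\rangle.$$

### 2.3 Long-wave perturbations

Let $m>0$. We have $X=\langle x^2\rangle$ and $x'^2=\bar m-ax^2-mx^4$. Integration by parts gives $3m\langle x^4\rangle=\bar m-2aX$ and $5m\langle x^6\rangle=3\bar mX-4a\langle x^4\rangle$, and then

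$$J:=\langle x'^2\rangle=\langle dx^2\rangle=\frac{2\bar m-aX}3,\qquad I:=\langle dx'^2\rangle=\frac{8a\bar m-a^2X+12\nu X}{15}.$$

Let $Z$ be the odd periodic primitive of $m(x^2-X)$. One checks by differentiation that

$$\psi:=L_1^{-1}x'=\frac{x'+Zx}{2mX},\qquad \phi:=L_3^{-1}x=\frac{Zx'-mx^3-(a+mX)x}{6mJ}.$$

Consequently

$$A:=\langle x',\psi\rangle=\frac{\bar m+mX^2}{4mX},\qquad A_*:=-\langle x,\phi\rangle=\frac{\bar m+mX^2}{12mJ}.$$

Define

$$P=\frac{\bar m}{mX},\qquad W=\frac{\bar m}{3mJ},\qquad C=aP+2\bar m-W,$$

$$R=\frac{8I}3+\frac{22aJ}9+4a^2A+\frac{8a^2X}9=a^2P+\frac{412a\bar m+121a^2X+288\nu X}{135}.$$

Then $4A=P+X$ and $W-3J=2aX+4a^2A_*$. The quantities in (1) are

$$\mathcal A^2=m^2PR,\qquad \mathcal G^2=m^2W(5J+W),\qquad \mathcal C=mC.$$

At $\sigma=\eta=0$ the kernel of $Q_\eta$ consists of $b_e=Bx$, $s_o=Sx'$. The components $b_e,s_o$ couple to $b_o,s_e$ through $2\langle f_1,b_o\rangle+2\langle f_2,s_e\rangle$, where

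$$f_1=-2\eta b_e'+2ag\,s_o,\qquad f_2=2\eta s_o'+2ag\,b_e. \tag{7}$$

Using $L_3x=2ax-2dx=-4mx^3$, their values on the kernel are

$$f_1^0=-2(\eta B-agS)x',\qquad f_2^0=2a(gB-\eta S)x+\eta S\,L_3x.$$

For a further parameter $h$, define

$$\Sigma=\big(\delta J+(\eta^2+2ag^2)X\big)B^2+\big(\eta^2J-\kappa I-2a\rho J-4a^2hX\big)S^2-\langle f_1^0,L_1^{-1}f_1^0\rangle-\langle f_2^0,L_3^{-1}f_2^0\rangle.$$

The identities above turn this into

$$\begin{aligned}\Sigma={}&\big[\delta J-\eta^2P+g^2(W-3J)\big]B^2+2\eta gC\,BS\\&+\big[\eta^2W-\kappa I-2a\rho J-4a^2Ag^2-4a^2Xh\big]S^2.\end{aligned} \tag{8}$$

Now let $\sigma\to0$ with $\eta^2=u\delta/8$. By (4) and (5), to leading order

$$\delta=\tfrac8{27}\sigma^2,\qquad \kappa=\tfrac\delta3,\qquad \rho=\tfrac{11\delta}{72},\qquad g^2=\tfrac\delta8,\qquad g_1^2=\tfrac\delta{36}.$$

Apply the Lyapunov–Schmidt reduction onto the kernel. The first-order term vanishes. The second-order term is $\Sigma$ with $h=g_1^2$, where the $h$-term comes from eliminating $n_o$ in $\|n_o'\|^2+4ag_1S\langle x',n_o\rangle$. The reduced matrix is therefore $\frac\delta8\mathcal M+O(\delta^{3/2})$, with

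$$\mathcal M(m,u)=\begin{pmatrix}5J+W-uP&\sqrt u\,C\\ \sqrt u\,C&uW-R\end{pmatrix}. \tag{9}$$

By analyticity, this holds uniformly for $\sqrt u$ in bounded complex sets.

Let $u_1,u_2$ be the roots of the quadratic $\det\mathcal M$, and put $G=\mathcal A^2+\mathcal G^2-\mathcal C^2$. Then

$$u_1+u_2=\frac{G}{m^2PW},\qquad u_1u_2=\frac{R(5J+W)}{PW}>0.$$

If $u_1\ne u_2$, Hurwitz's theorem shows that the four multipliers near $-1$ are $-e^{2iK\eta}$ with

$$\eta=\pm\sigma\sqrt{u_k/27}\,(1+o(1)),\qquad k=1,2. \tag{10}$$

### 2.4 The critical energy

**Lemma 2.** *On $[0,\frac12]$ we have $G>0$. The function*

$$\Delta_0:=\Big(\frac{u_1-u_2}{u_1+u_2}\Big)^2=1-\frac{4\mathcal A^2\mathcal G^2}{G^2}$$

*is negative on $(0,m_*)$ and positive on $(m_*,\frac12]$. Its zero $m_*$ is simple and is the only root of $\mathcal G=\mathcal A+\mathcal C$. Moreover $0.39<m_*<0.40$, and $\Delta_0=-3m+O(m^2)$ near $m=0$.*

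*Proof.* A subscript $m$ denotes differentiation. The derivative formulas for $K$ and $\mathsf E$ give $mX_m=\frac12-X-mX^2/(2\bar m)$. Hence

$$mX_{mm}+\Big(2+\frac{mX}{\bar m}\Big)X_m=-\frac{X^2}{2\bar m^2},\qquad X(0)=\tfrac12,\qquad X_m(0)=-\tfrac1{16}.$$

At a first point where $X_m=0$ this would give $X_{mm}<0$. At a first point where $X_m=-\frac14$ it would give $X_{mm}>0$. Both are impossible, so $-\frac14<X_m<0$ and $0.45<X(\frac12)\le X\le\frac12$.

It follows that $a\le v\le a/0.45$ and $\frac12\le w\le\frac23$, and that

$$v_m=-\frac{1+2a+vX_m}X\le-2-2.7a,\qquad w_m=-\frac X{9J^2}+\frac{w^2aX_m}{\bar m}\in[-0.62,0].$$

Since $\nu_m=a$, we obtain $\mathcal C_m\le-1.38$ and $\mathcal G_m\ge-0.62$. Also

$$(\mathcal A^2)_m=2vv_m+\tfrac{412}{135}(av+\nu v_m)+\tfrac a{135}(121-392\nu)\le0.$$

Thus $F:=\mathcal A+\mathcal C-\mathcal G$ satisfies $F_m\le-0.76$. The tables in [10] give $X(0.39)=0.4692$ and $X(0.40)=0.4682$, so $F(0.39)\approx0.030$ and $F(0.40)\approx-0.019$. Hence $F$ has exactly one zero $m_*$, and it is simple.

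Expanding the squares gives

$$G=\tfrac{\nu}{135}(346-128v-736\nu)+2w(v+2\nu), \tag{11}$$

which is positive because $\nu\le\frac14$ and $2w\ge1$. Furthermore,

$$G^2\Delta_0=-F\cdot(\mathcal G+\mathcal C-\mathcal A)\cdot\big((\mathcal A+\mathcal G)^2-\mathcal C^2\big).$$

The last factor is at least $G$. The middle factor is positive for $m>0$, for two reasons:

- $\mathcal G+w<\frac53$ implies $\mathcal G-w>\nu$, so $\mathcal G+\mathcal C>v+3\nu$.
- $\mathcal A\le v+3\nu$ is equivalent to $121\le398v+1411\nu$, which follows from $v\ge a^2=1-4\nu$.

Finally, up to $O(m^2)$ we have $\mathcal A=2-4m$, $\mathcal G=\frac23+m$ and $\mathcal C=\frac43-\frac72m$. These give $\Delta_0=-3m+O(m^2)$. ∎

At $m=0.396$ and $m=0.3962$ one has $X=0.468592$ and $0.468572$, and $F$ changes sign between these points. Thus $3.68<\varepsilon_*<3.71$. The proofs below use only $m_*>0.39$.

## 3. Stability at all wavelengths

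**Proposition 3.** *There is $c_0>0$ such that all solutions of (3) are bounded whenever $0<\sigma\le1$ and $m_*-c_0\sigma^2\le m\le\frac12$.*

We shall verify the hypothesis of Lemma 1. Since $\mathcal M$ degenerates at $m_*$, we must keep the form $\Sigma$ exactly and gain positivity at order $\delta^2$.

Throughout this section $0.39\le m\le\frac12$, and

$$\theta=\delta(1-\tfrac14\delta)\le0.38,\qquad \theta_0=\delta(1-\tfrac34\delta)\le0.29,\qquad u=\tfrac12(u_1+u_2),\qquad \eta^2=\frac{u\theta}8.$$

### 3.1 Preliminary estimates

**Lemma 4.** *With $h=g_1^2/(1-2.6\lambda_1)$,*

$$\kappa\le\frac{\theta_0}3,\qquad \rho\le\frac{11\theta_0}{72},\qquad g^2\le\frac{\theta_0}8,\qquad \lambda_1\ge\frac{2\delta}3,$$

$$h\le\frac{\theta_0}{36}+0.0903\,\delta^2\le0.058\,\delta,\qquad \frac{g_1^2}{\frac12-\lambda_1}\le0.076\,\delta.$$

*Proof.* We have $2\theta_0+\frac59\theta_0^2\ge2\delta-\delta^2-\delta^3$, so (4) gives $\kappa\le\theta_0/3$. It follows that $(2+\kappa)(3+\kappa)\le3(2+\delta)$, whence $\kappa\ge\delta(1-\delta)/3$. Thus

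$$\tfrac23\delta\le\lambda_1\le\tfrac23\delta(1+\tfrac12\delta)\le0.81\delta.$$

By (5),

$$\rho=\frac{\kappa(22+\kappa-3\kappa^2)}{48+80\kappa+24\kappa^2}\le\frac{11\kappa}{24},\qquad \gamma_2^2=\frac{\delta(1-\delta)(2-3\delta)}{8(2-2\delta-3\delta^2)}\le\Gamma:=\frac{\delta(1-0.7\delta)}8.$$

The last inequality reduces to $1.6-4.6\delta+2.1\delta^2\ge0$. Hence $g^2\le\gamma_2^2(1-\gamma_2^2)\le\Gamma(1-\Gamma)\le\theta_0/8$, since $(1-0.7\delta)^2>0.4$.

Write $\lambda=\lambda_1\le\frac13$. Formula (5) gives $g_1^2\le\lambda(1-3\lambda)/(24(1-2\lambda))$. We also have

$$1-3\lambda\le(1-4\lambda^2)(1-2.6\lambda),\qquad 1-3\lambda\le\tfrac98(1-2\lambda)^2.$$

The first yields $h\le\lambda(1+2\lambda)/24\le\delta(1+2.5\delta)/36$. The second yields $g_1^2/(\frac12-\lambda)\le3\lambda/32$. ∎

Monotonicity and the tabulated values at $m=0.39$ and $m=\frac12$ give

$$a\le0.22,\qquad 0.456\le X\le0.47,\qquad 0.717\le\omega^2\le0.79,$$

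$$\frac{1+0.53a}3\le J\le0.374,\qquad W\ge\frac1{1-a}.$$

By (11),

$$u=a+(1-a)X+\frac{(1-a)(2-aX/\bar m)\,\Xi}{270},\qquad \Xi=81X-32a+a^2(92X-32).$$

Here $36.9-32a\le\Xi\le38.1-29a$ and $2-3a\le(1-a)(2-aX/\bar m)\le2-2.5a$. Therefore

$$0.70\le u\le0.76,\qquad uP\le2.61<8J. \tag{12}$$

By (6), $A_*\le X/(3m)$, and so $0\le W-3J\le1.296a$. In particular $\mathcal M_{11}>0$.

For $m\ge m_*$ the roots $u_k$ are real, so $\det\mathcal M\ge0$ at their midpoint $u$. As $\mathcal M(m,u(m))$ is smooth in $m$, there is a constant $C_0>0$ with

$$\mathcal M\ge-C_0(m_*-m)_+. \tag{13}$$

Let $\Pi$ be the orthogonal projection onto the harmonics $e^{\pm ik\omega\tau}$, $k\ge3$. On its range, $\|f\|\le\|f'\|/2.54$ and $\|f\|^2\le\|f'\|^2/6.45$.

The coefficient of $\cos(2j+1)\omega\tau$ in $\operatorname{cn}$ is at most $(1+q)q^j$ times the first one, where $q\le e^{-\pi}$ is the nome [10, §16.23]. Summing gives

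$$\|\Pi x\|\le0.032,\qquad \|\Pi x'\|\le0.084,\qquad \|\Pi x''\|\le0.223. \tag{14}$$

Next, $|d-\bar m|\le m$ and $|3d-2a-(1+m)|\le3m$. Project the equations defining $L_1^{-1}f$ and $L_3^{-1}f$ and use (6). For odd and even $f$ respectively, this gives

$$\|\Pi L_1^{-1}f\|\le\frac{\|\Pi f\|+\|f\|}{5.84},\qquad \|\Pi L_3^{-1}f\|\le\frac{\|\Pi f\|+\|f\|}{4.95}. \tag{15}$$

In particular $\|\Pi\psi\|\le0.12$ and $\|\Pi\phi\|\le0.146$.

### 3.2 Proof of Proposition 3

**Step 1: elimination of $n$.** We use

$$\|\gamma_1n+\gamma_2b+\gamma_3s\|^2\ge\|s+gb+g_1n\|^2-\rho\|s\|^2.$$

The first term on the right is at least

$$\|s_e+gb_e\|^2+2g_1\langle s_e+gb_e,n_e\rangle+\|s_o\|^2+2\langle s_o,gb_o+g_1n_o\rangle.$$

Since $L_1\ge0$, we have $\langle dn,n\rangle\le\|n'\|^2$. Also $8\eta^2/\omega^2\le1.06\delta\le1.6\lambda_1$. Young's inequality now gives

$$\|n'+i\eta n\|^2-\lambda_1\langle dn,n\rangle\ge(\tfrac12-\lambda_1)\|n_e'\|^2+(1-2.6\lambda_1)\|n_o'\|^2.$$

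Minimization over $n_o$ contributes $-4a^2h\|\partial^{-1}s_o\|^2$. By Lemma 4, minimization over $n_e$ contributes at least

$$-0.021\delta\|s_e+gb_e\|^2\ge-0.042\delta\big(\|s_e\|^2+g^2\|b_e\|^2\big).$$

We discard $\langle(\delta d+\eta^2)b_o,b_o\rangle\ge0$. We also note that

$$\kappa+2a\rho-\eta^2+0.042\delta\le k:=0.356\delta\le0.152.$$

With $f_1,f_2$ as in (7), the result is

$$\begin{aligned}Q_\eta\ge{}&(L_1+U)[b_e]+(L_3+V)[s_o]\\&+L_1[b_o]+2\langle f_1,b_o\rangle+L_3[s_e]+2\langle f_2,s_e\rangle-k\|s_e\|^2,\end{aligned} \tag{16}$$

where

$$U=\delta d+\eta^2+(2a-0.042\delta)g^2,\qquad V=\eta^2-\kappa d-2a\rho-4a^2h(-\partial^2)^{-1}.$$

The constant $U-\delta d$ lies in $[0,0.15\delta]$.

**Step 2: elimination of $b_o$ and $s_e$.** Write $b_e=Bx+\zeta_1$ and $s_o=Sx'+\zeta_2$, with $\zeta_j=\Pi\zeta_j$, and put $r_j=\|\zeta_j'\|$. Then $f_j=f_j^0+f_j^1$, where $f_j^1=\Pi f_j^1$ and

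$$\|f_1^1\|\le2\eta r_1+\frac{2ag}{2.54}r_2,\qquad \|f_2^1\|\le2\eta r_2+\frac{2ag}{2.54}r_1.$$

The coefficients satisfy

$$2\eta\le\min(0.62\sqrt\delta,\ 0.38),\qquad 2ag\le0.156\sqrt\delta,\qquad \frac{2ag}{2.54}\le\min(0.062\sqrt\delta,\ 0.033).$$

Set

$$b^0=-L_1^{-1}f_1^0=2(\eta B-agS)\psi,\qquad s^0=-L_3^{-1}f_2^0=-\eta S(x-2a\phi)-2agB\phi.$$

We impose **one linear constraint**: $\chi:=s_e-s^0$ lies in the range of $\Pi$. On that range $L_3[\chi]-k\|\chi\|^2\ge3.29\|\chi\|^2$.

Minimize over $b_o$, using (15), and over $\chi$. The second line of (16) is then at least

$$\begin{aligned}&-\langle f_1^0,L_1^{-1}f_1^0\rangle-\langle f_2^0,L_3^{-1}f_2^0\rangle-k\big(\|s^0\|^2+0.05\|\Pi s^0\|^2\big)\\&-2\|f_1^1\|\,\|\Pi b^0\|-2.1\|f_2^1\|\,\|\Pi s^0\|-0.35\big(\|f_1^1\|^2+\|f_2^1\|^2\big).\end{aligned} \tag{17}$$

Put $\hat S=\sqrt W\,|S|\ge|S|$. We have $(1+\frac{2a}{3m})^2\le W(1+\frac a3)^2/(1-a)\le1.477W$. Together with (6), (14) and (15), this gives

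$$\|s^0\|\le\sqrt\delta\,(0.092|B|+0.257\hat S),$$

$$\|\Pi s^0\|\le\sqrt\delta\,(0.023|B|+0.03\hat S),\qquad \|\Pi b^0\|\le\sqrt\delta\,(0.075|B|+0.019\hat S).$$

The $k$-term in (17) therefore costs at most

$$\delta^2\big(0.0031B^2+0.017|B|\hat S+0.0236\hat S^2\big). \tag{18}$$

**Step 3: elimination of $\zeta_1$ and $\zeta_2$.** We have

$$(L_1+U)[\zeta_1]\ge0.844r_1^2,\qquad (L_3+V)[\zeta_2]\ge0.516r_2^2.$$

The last term of (17) costs at most $0.06(r_1^2+r_2^2)$.

For the mixed terms, use $\langle dx,\zeta_1\rangle=\langle x',\zeta_1'\rangle$ and $dx'=\frac13(2ax-x'')'$. By (14),

$$|\langle Ux,\zeta_1\rangle|\le0.086\,\delta r_1,\qquad |\langle Vx',\zeta_2\rangle|\le0.03\,\delta r_2.$$

Adding the mixed terms of (17), we find that all terms containing $\zeta_1,\zeta_2$ sum to at least

$$0.78r_1^2-2\ell_1r_1+0.45r_2^2-2\ell_2r_2,$$

where

$$\ell_1=0.086\delta|B|+\sqrt\delta\,\big(0.62\|\Pi b^0\|+0.0651\|\Pi s^0\|\big)\le\delta\,(0.134|B|+0.014\hat S),$$

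$$\ell_2=0.03\delta|S|+\sqrt\delta\,\big(0.062\|\Pi b^0\|+0.651\|\Pi s^0\|\big)\le\delta\,(0.02|B|+0.051\hat S).$$

Minimization over $r_1,r_2$ costs at most

$$\delta^2\big(0.024B^2+0.0094|B|\hat S+0.0061\hat S^2\big). \tag{19}$$

The terms that remain equal $\Sigma-0.042\delta g^2XB^2$, which is at least $\Sigma-0.0025\delta^2B^2$.

**Step 4: the gain in $\Sigma$.** By Lemma 4, the four negative terms in the $S^2$-coefficient of (8) have total size at most $\theta_0R/8+0.17a^2\delta^2$.

Put $B_1=gB\sqrt{8/\theta_0}$ and $S_1=S\sqrt{\theta_0/\theta}$, so that $|B_1|\le|B|$ and $|S_1|\le|S|$. The mixed term of $\frac\theta8\mathcal M[B_1,S_1]$ is exactly $2\eta gC\,BS$. By (12), $\theta J-\eta^2P\ge0$. Comparing the diagonal terms therefore gives

$$\Sigma\ge\frac\theta8\mathcal M[B_1,S_1]+\Big[(\delta-\theta)J-(\theta-\theta_0)\frac{W-3J}8\Big]B^2+\Big[(\theta-\theta_0)\frac{uW}8-0.17a^2\delta^2\Big]S^2.$$

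Now $\delta-\theta=\delta^2/4$, $\theta-\theta_0=\delta^2/2$ and $a^2/W\le a^2(1-a)\le0.038$. Hence

$$\Sigma\ge\frac\theta8\mathcal M[B_1,S_1]+\delta^2\big(0.0752B^2+0.0372\hat S^2\big).$$

Subtract (18), (19) and $0.0025\delta^2B^2$, and apply (13). On the constrained subspace we obtain

$$\begin{aligned}Q_\eta&\ge\frac\theta8\mathcal M[B_1,S_1]+\delta^2\big(0.045B^2-0.027|B|\hat S+0.0075\hat S^2\big)\\&\ge\Big(0.002\,\delta^2-\tfrac18C_0\,\delta\,(m_*-m)_+\Big)(B^2+S^2).\end{aligned}$$

By (4), $\delta\ge8\sigma^2/27$. So the last coefficient is positive for $m\ge m_*-c_0\sigma^2$, provided $c_0<m_*-0.39$ is small enough.

Every minimization above was of a strictly convex quadratic. Hence $Q_\eta>0$ also on the nonzero constrained vectors with $B=S=0$. Thus $Q_\eta$ is positive on a subspace of codimension one, and $e_2(\eta)>0$. Since $0<\eta<\omega$, Lemma 1 applies. ∎

Proposition 3 and Lemma 2 prove the first assertion and part (a) of Theorem 1.

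## 4. The instability interval of long chains

### 4.1 Proof of Theorem 2

The monodromy matrix of (3) is real and symplectic. Its characteristic polynomial is therefore equivalent to a cubic in $Y=\mu+\mu^{-1}+2$, where $\mu$ is the multiplier. The coefficients are analytic in $(m,\sigma^2)$ near $[0,\frac12]\times\{0\}$, since changing the sign of $z_-$ changes the sign of $\sigma$. At $\sigma=0$ the roots are $4,0,0$.

**The root near $4$.** For small $\sigma>0$ this root corresponds to nonreal multipliers on the unit circle. To see this, note that at $\sigma=0$ the form $Q_{\omega/2}$ splits into three Hill forms. The $n$-form is positive. Each of the other two has at most one nonpositive eigenvalue, because its second antiperiodic eigenvalue is nonnegative [11]. Hence $e_3(\omega/2)>0$ for small $\sigma$, uniformly in $m$. Since $e_3(\omega)<0$, the function $e_3$ vanishes in $(\omega/2,\omega)$.

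**The two small roots.** They solve $Y^2-TY+D=0$, with $T$ and $D$ analytic. By (10), for $m\notin\{0,m_*\}$ they equal $\frac4{27}K^2\sigma^2u_k(1+o(1))$. Analyticity then gives $T=\sigma^2T_1$ and $D=\sigma^4D_1$, with $T_1,D_1$ analytic.

At $\sigma=0$, the functions $T_1$ and $D_1$ are positive multiples of $u_1+u_2$ and $u_1u_2$. They are therefore positive on $[0,\frac12]$; at $m=0$ both $u_k$ tend to $1$. So

$$\Delta(m,\sigma^2)=1-\frac{4D_1}{T_1^2}$$

is analytic, and $\Delta(m,0)=\Delta_0(m)$. For small $\sigma>0$, its sign decides stability:

- If $\Delta>0$, the two roots are small, positive and distinct. All six multipliers are then simple and lie on the unit circle.
- If $\Delta<0$, the roots are nonreal and give a complex quadruple off the circle.

**The harmonic limit.** At $m=0$ we have $\omega=1$, and the frequencies of (3) are

$$\Omega_1=\tfrac2{\sqrt3}\sin\tfrac p6,\qquad \Omega_2=1-\eta_+,\qquad \Omega_3=1+\eta_-,\qquad \eta_\pm=\tfrac1{\sqrt3}\sin\tfrac p6\pm\big(1-\cos\tfrac p6\big).$$

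The small roots are $4\sin^2(\pi\eta_\pm/2)$, so $\Delta(0,\sigma^2)=\sigma^2/3+O(\sigma^4)$.

**Small $\sigma$.** By Lemma 2 and the implicit function theorem, there is $\sigma_0>0$ with the following property. For $0<\sigma\le\sigma_0$, the function $\Delta$ is negative on an interval $(m_-,m_+)$ and positive on the rest of $[0,\frac12]$ apart from the two endpoints. The endpoints are analytic in $\sigma^2$, and

$$m_-=\frac{\sigma^2}9+O(\sigma^4),\qquad m_+=m_*-c_1\sigma^2+O(\sigma^4).$$

Proposition 3 forces $c_1\ge c_0>0$. After reducing $\sigma_0$, the intervals $(m_-,m_+)$ therefore shrink strictly as $\sigma$ increases.

**The remaining blocks.** Let $\sigma\in[\sigma_0,1]$. By Proposition 3, these blocks are stable for $m\ge m_*-c_0\sigma_0^2$.

At $m=0$ the eigenvalues of $Q_\eta$ are $(l+\eta)^2-\Omega_j^2$, with $l$ odd. Since $\Omega_1\le\Omega_2$ and $0<\eta_-<\eta_+$, exactly one of them is nonpositive when $\eta_-<\eta<\eta_+$. By continuity, compactness and Lemma 1, these blocks are also stable for $m\le m_0$, with some $m_0>0$.

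**Conclusion.** The smallest value of $\sigma$ in the chain is $\sigma_1=\sin\frac{3\pi}{2(N+1)}$. For large $N$, its interval $(m_-,m_+)$ contains $[m_0,m_*-c_0\sigma_0^2]$. It also contains the closed intervals of all other blocks with $\sigma\le\sigma_0$. Hence it is exactly the set of unstable parameters, and SPO2 is linearly stable outside its closure.

Substituting in $\varepsilon(m)=2\nu/(3a^2)=\frac23m+O(m^2)$ gives both expansions, with $c_*=\frac94\pi^2c_1\,\varepsilon_m(m_*)>0$. This proves Theorem 2, and Theorem 1(b) follows. ∎

### 4.2 Comparison with earlier results

Theorem 2 proves the observations on SPO2 in [2]: the scaling of $E_{2u}$, its agreement with $\pi^2/(6\beta(N+1))$, the complex nature of the instability, and the convergence of $E_{2s}/N$. It also identifies the limit of $E_{2s}/N$ as $\varepsilon_*/\beta$ and gives the rate of convergence.

The leading term of $E_{2u}$ is not new. It agrees with the perturbative formula of [5] for a ring of $2(N+1)$ particles. Our proof bounds the error and excludes any earlier instability.

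Bloch waves on a ring, or on the infinite lattice, lead to the same blocks (3). The Floquet spectrum of the infinite lattice therefore lies on the unit circle if and only if $\varepsilon\ge\varepsilon_*$. This proves the existence of the second threshold reported in [5], and confirms the value $3.70$ found there numerically.

## 5. Conclusions

The linear stability of SPO2 in long chains is now determined at every energy. The longest available modulation is the first perturbation to become unstable and the last to become stable again. Above the explicit density $\varepsilon_*$ the orbit is linearly stable in chains of every admissible length, and no smaller density has this property.

These results concern the variational equations. They do not estimate the size of the regular region around the orbit, and they do not address the merging of chaotic regions observed in [2].
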